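\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\SB}{S_{\mathrm B}}
\newcommand{\ind}{\mathbb{I}}

\title{The number of matchings in graphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of matchings of a given size in an arbitrary graph with $N$
vertices and girth $g$. We prove that its logarithm equals the maximum of the
Bethe functional over Edmonds' matching polytope, up to an error
$O(N/g+\log N)$. For maximum and perfect matchings the error is $O(N/g)$, and this
order is optimal. The graph need not be bipartite, its degrees are unrestricted,
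and its edges may carry arbitrary positive weights. The proof rests on an exact
expression for the error of the Bethe entropy in terms of a diffusion on the
polytope. We also locate the range of sizes in which belief propagation, which
ignores Edmonds' constraints, gives the correct entropy.
\end{abstract}

\section{Introduction}

Zdeborov\'a and M\'ezard \cite{ZM} used the cavity method to compute the entropy of
matchings of a given size in sparse random graphs. They also proposed a belief
propagation algorithm for this entropy on a single graph. They expected it to be
exact to leading order whenever the girth diverges, including in the zero
temperature limit, where it should count the maximum matchings.

At fixed temperature their prediction is now a theorem \cite{BN,BLS,AC}. The proofs
use a decay of correlations which is not uniform as the temperature goes to zero,
and the entropy of perfect matchings is in general not determined by the local
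structure of the graph \cite{ACFK}. For bipartite graphs this difficulty has been
overcome by inequalities. The Bethe value is a lower bound
\cite{Schrijver,Gurvits,Csikvari,Lelarge}, and Dong and Jain \cite{DJ} recently
showed that for perfect matchings it is off by at most a factor $2^{N/g}$. For
graphs which are not bipartite the lower bound fails, because of parity constraints
on odd sets of vertices. A recent preprint of OpenAI \cite{OAI} gives a substitute
valid for all graphs, with an error of order $N$ in the entropy.

Our main result is that the Bethe formula holds on every graph of large girth and
at every size, provided that it is maximized over the true matching polytope. The
error in the entropy is at most a constant times $N/g$, plus a term $\log N$ which
is absent for maximum matchings. The constant depends neither on the degrees nor on
the edge weights. The girth can be replaced by a local quantity, so that the result
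also applies to graphs with a few short cycles. The restriction to the matching
polytope cannot be dropped: we give graphs of arbitrarily large girth with a unique
perfect matching, for which the algorithm of \cite{ZM} returns a ground state
entropy of at least $N/20$.

The proof starts from an idea of \cite{OAI}. There, the Hessian of the true entropy
is traced against the covariance of the matching, at a point where an entropy
deficit is maximal, and this trace is the dimension of a face of the polytope. We
integrate the same computation along a diffusion. This turns it into an identity,
in which the error of the Bethe entropy is the time integral of a difference of two
integers. At a given point, girth alone is a poor control on these integers. Along
the diffusion, however, a parity constraint which has become tight quickly
concentrates on few edges. We combine this effect with the girth on all scales.

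The paper is organized as follows. Section \ref{not} fixes the notations and
recalls the known results. Section \ref{gen} states and proves the main theorems.
Section \ref{app} applies them to regular and to Erd\H os--R\'enyi graphs, and
shows that they are optimal. Section \ref{zero} treats belief propagation near zero
temperature.

\section{Background and notations}
\label{not}

Let $G=(V,E)$ be a finite simple graph with $N$ vertices, and let $\nu$ be the size
of its maximum matchings. Given weights $w_e>0$, put
\[
 Z_k=\sum_{|M|=k}\ \prod_{e\in M}w_e ,\qquad 0\le k\le\nu ,
\]
where $M$ runs over matchings. For $w\equiv1$ this is the number of matchings of
size $k$. If $\nu=N/2$, then $Z_\nu$ is the hafnian of the weight matrix.

Let $g_v$ be the length of the shortest cycle through $v$, with $g_v=\infty$ if
there is none. We set
\[
 \mu(U)=\sum_{v\in U}\frac1{g_v}\quad(U\subseteq V),\qquad \gamma=\mu(V).
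\]
If the girth is at least $g$, then $\gamma\le N/g$. We shall use two properties of
$\mu$: a vertex has weight at most $1/3$, and the vertices of any cycle have total
weight at least $1$.

\subsection{The matching polytope}

Attach a \emph{half-edge} to each vertex, occupied when the vertex is unmatched.
Edges and half-edges are called \emph{elements}, and the half-edge at $v$ is also
denoted by $v$. A matching is then a $0/1$ vector indexed by the elements. Let $P$
be the convex hull of these vectors. For $S\subseteq V$, the \emph{cut}
$\delta(S)$ consists of the edges with exactly one end in $S$ and of the half-edges
at vertices of $S$. We write $x(A)=\sum_{a\in A}x_a$.

\begin{theorem}[Edmonds \cite{Edmonds}]
$P$ is the set of vectors $x\ge0$ such that
\begin{equation}\label{edm}
 x(\delta(v))=1\quad(v\in V),\qquad x(\delta(S))\ge1\quad(|S|\text{ odd}).
\end{equation}
\end{theorem}

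Since $|S|=2x(E(S))+x(\delta(S))$, where $E(S)$ is the set of edges inside $S$, the
inequalities are the usual ones $x(E(S))\le(|S|-1)/2$. A set $S$ is \emph{tight} at
$x$ if $|S|$ is odd and $x(\delta(S))=1$. Omitting the inequalities on odd sets
gives a larger polytope $P^*$, which equals $P$ when $G$ is bipartite.

\subsection{The Bethe entropy}

For $x\in P^*$ the Bethe entropy is
\begin{equation}\label{bethe}
 \SB(x)=\sum_{e\in E}\phi(x_e)-\sum_{v\in V}x_v\log x_v ,\qquad
 \phi(p)=-p\log p+(1-p)\log(1-p).
\end{equation}
With $h$ the binary entropy function, it is a sum of vertex terms,
\begin{equation}\label{local}
 \SB(x)=\frac12\sum_{v\in V}\Big[h(x_v)+\sum_{a\in\delta(v)}\phi(x_a)\Big].
\end{equation}
The function $\sum_a\phi(p_a)$ is concave on the probability simplex
\cite[Theorem 20]{Vontobel}. Hence each vertex term is concave, and so is $\SB$.
Moreover $\SB$ vanishes at every matching. We define
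\begin{equation}\label{Phi}
 \Phi_k=\max\Big\{\SB(x)+\sum_{e\in E}x_e\log w_e\ :\ x\in P,\ x(E)=k\Big\},
\end{equation}
and we let $\Phi_k^*$ be the same maximum over $P^*$.

For $w\equiv1$, the marginals at the fixed point of belief propagation at inverse
temperature $\beta$ maximize $\SB(x)+2\beta x(E)$ over $P^*$ \cite{LelargeBP}, and
the entropy returned by the algorithm is $\SB$ at that point \cite{YFW}. The
prediction of \cite{ZM} for $\log Z_k$ is therefore $\Phi_k^*$. Odd set constraints
have been combined with belief propagation before, for the problem of finding an
optimal matching \cite{CGS}.

\subsection{Rigorous results at zero temperature}

For $x\in P$, let $H(x)$ be the largest entropy of a probability law on matchings
with mean $x$. The two results closest to ours are the following. They are not used
in the proofs.

\begin{theorem}[Gurvits \cite{Gurvits}, Dong and Jain \cite{DJ}]\label{t:DJ}
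If $G$ is bipartite, has girth at least $g$ and has a perfect matching, then
$0\le\log Z_\nu-\Phi_\nu\le(N/g)\log2$.
\end{theorem}

\begin{theorem}[OpenAI \cite{OAI}]\label{t:OAI}
Let $x\in P$ vanish on all half-edges, and put
$D(x)=-\sum_e(1-x_e)\log(1-x_e)$. Then
$-(1-4/N)D(x)\le H(x)-\SB(x)\le D(x)$.
\end{theorem}

In Theorem \ref{t:OAI} the quantity $D(x)$ is typically of order $N$, whatever the
girth. There is also a randomized approximation scheme for the number of perfect
matchings of any graph \cite{OAIfpras}, but it gives no formula for the entropy.

\section{The Bethe entropy on the matching polytope: general formalism}
\label{gen}

\subsection{Main results}

\begin{theorem}\label{t:main}
For every graph $G$ and every $x\in P$,
\[
 -10^5\,\gamma\ \le\ H(x)-\SB(x)\ \le\ \gamma .
\]
\end{theorem}

\begin{theorem}\label{t:count}
For every graph $G$, all positive weights and every $0\le k\le\nu$,
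\[
 -10^5\,\gamma-\log(\nu+1)\ \le\ \log Z_k-\Phi_k\ \le\ \gamma .
\]
For $k=\nu$ the term $\log(\nu+1)$ can be omitted.
\end{theorem}

The lower bounds are the substantial part. We have not tried to optimize their
constant. In the setting of Theorem \ref{t:DJ}, the constants of that theorem are
better than ours.

\begin{proof}[Proof of Theorem \ref{t:count} from Theorem \ref{t:main}]
Let $\Psi_k$ be the maximum (\ref{Phi}) with $H$ in place of $\SB$. By Theorem
\ref{t:main}, $-10^5\gamma\le\Psi_k-\Phi_k\le\gamma$. The Gibbs law on matchings
of size $k$ gives $\log Z_k\le\Psi_k$. Conversely, let $M$ be a random matching
with $\E|M|=k$. Conditioning on $|M|$ and using the Gibbs variational principle,
\[
 \mathrm{Ent}(M)+\E\sum_{e\in M}\log w_e\le \mathrm{Ent}(|M|)+\E\log Z_{|M|}.
\]
The polynomial $\sum_kZ_kz^k$ has only real zeros \cite{HL}, so $\log Z_k$ is
concave in $k$, and $\E\log Z_{|M|}\le\log Z_k$. Finally
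$\mathrm{Ent}(|M|)\le\log(\nu+1)$, and this entropy is zero if $k=\nu$.
\end{proof}

\subsection{A diffusion on the matching polytope}

Let $F(x)$ be the face of $P$ that contains $x$ in its relative interior. Let
$C(x)$ be the covariance matrix of the law of maximum entropy with mean $x$.

We recall some standard facts on exponential families \cite{WJ}. Fix a face $F$,
with direction space $W$. On the relative interior of $F$, the optimal law is
proportional to $e^{\theta\cdot\xi}$ on the matchings $\xi\in F$, where
$\theta\in W$ is a smooth function of $x$. The matrix $C(x)$ is smooth, positive
definite on $W$, and zero on $W^\perp$. The Hessian of $H$ along $W$ is
$-(C(x)|_W)^{-1}$. In addition, $H$ is continuous on all of $P$: it is upper
semicontinuous by compactness, and a concave function on a polytope is lower
semicontinuous \cite[Theorem 10.2]{Rock}.

For a function $f$ which is smooth on the relative interior of each face, define
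\[
 \cA f(x)=\tfrac12\,\mathrm{tr}\big(C(x)\nabla^2f(x)\big),
\]
with derivatives taken along $F(x)$. At the extreme points $\cA f=0$. By the facts
above,
\begin{equation}\label{AH}
 \cA H(x)=-\tfrac12\dim F(x).
\end{equation}
Every coordinate of a matching is $0$ or $1$, so $C_{aa}(x)=x_a(1-x_a)$. For a
function of one coordinate we thus have
\begin{equation}\label{WF}
 \cA\,\psi(x_a)=\tfrac12x_a(1-x_a)\psi''(x_a)\qquad(0<x_a<1),
\end{equation}
and $\cA\,\psi(x_a)=0$ if $x_a\in\{0,1\}$. This is the generator of the
Wright--Fisher diffusion of population genetics.

We now construct a process with generator $\cA$, in the spirit of stochastic
localization \cite{Eldan}. Start from $X_0=x$. If $F=F(x)$ is not a point, solve
$dX_t=C(X_t)^{1/2}d\mathcal W_t$ in the relative interior of $F$, where
$\mathcal W$ is a standard Brownian motion with filtration $(\cF_t)$. The
coefficients are smooth there, so the solution exists up to $\zeta=\lim_i\zeta_i$,
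where the $\zeta_i$ are the exit times from compact sets exhausting the relative
interior. It\^o's formula and (\ref{AH}) give
\[
 \tfrac12\dim F\cdot\E[\zeta_i\wedge t]=H(x)-\E H(X_{\zeta_i\wedge t})\le H(x),
\]
so $\E\zeta<\infty$. Being a bounded martingale, $X_t$ has a limit as
$t\uparrow\zeta$, and this limit lies in a proper face of $F$. We restart the
construction from there.

After at most $\dim P$ such \emph{stages}, and a time of finite mean, the process
reaches a matching $X_\infty$ and stays there. The faces $F(X_t)$ decrease with
$t$. In particular, a coordinate which is zero remains zero, and a set which is
tight remains tight.

Suppose that $f$ is continuous on $P$, smooth on the relative interior of each
face, and that $\cA f$ is bounded above. Then for stopping times
$\sigma\le\sigma'\le\infty$,
\begin{equation}\label{dynkin}
 \E\big[f(X_\sigma)-f(X_{\sigma'})\,\big|\,\cF_\sigma\big]
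 =-\,\E\Big[\int_\sigma^{\sigma'}\cA f(X_t)\,dt\,\Big|\,\cF_\sigma\Big].
\end{equation}
To see this, apply It\^o's formula in each stage up to the times $\zeta_i$. Then
use bounded convergence on the left and monotone convergence on the right.

\subsection{An exact formula for the error}

The \emph{support} of $x$ is the graph formed by the elements with $x_a>0$. Let
$\chi_S$ be the indicator vector of $\delta(S)$, restricted to the support. The
\emph{rank} of a family of tight sets is the dimension of the span of its vectors
$\chi_S$, modulo the span of the vertex vectors $\chi_v$. The rank of a union of
families is at most the sum of their ranks. We define two integers:
\begin{itemize}
\item $T(x)$ is the rank of the family of all tight sets;
\item $B(x)$ is the number of connected components of the support which are
bipartite, have no half-edge, and are not reduced to a single edge.
\end{itemize}

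\begin{theorem}\label{t:id}
For every graph $G$ and every $x\in P$, the process started at $x$ satisfies
\[
 H(x)-\SB(x)=\frac12\,\E\int_0^\infty\big[B(X_t)-T(X_t)\big]\,dt .
\]
\end{theorem}

\begin{proof}
Call a vertex \emph{undecided} if its cut contains at least two elements of the
support. Let $n$ be the number of undecided vertices, and $m$ the number of
elements with $0<x_a<1$. By (\ref{WF}), for such an element
\[
 \cA(-x_a\log x_a)=-\tfrac12(1-x_a),\qquad
 \cA\big((1-x_a)\log(1-x_a)\big)=\tfrac12x_a .
\]
Summing the vertex equations over the undecided vertices gives
$2\sum_ex_e+\sum_vx_v=n$, where the sums run over these $m$ elements. Therefore
$\cA\SB=-\frac12(m-n)$.

By (\ref{edm}), $\dim F(x)$ is the number of elements of the support, minus the
dimension of the span of the $\chi_v$, minus $T$. On a component with $p$ vertices,
the $\chi_v$ span a space of dimension $p-1$ if the component is bipartite without
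half-edges, and of dimension $p$ otherwise. A component consisting of a single
element contributes nothing to the difference. Hence $\dim F(x)=m-n+B-T$, and
(\ref{AH}) gives $\cA(H-\SB)=-\frac12(B-T)$. Both $H$ and $\SB$ vanish at
$X_\infty$, so (\ref{dynkin}) concludes the proof.
\end{proof}

On a bipartite graph $T=0$, and we recover the known lower bound $H\ge\SB$ with an
explicit remainder. As a check, take an even cycle with $x_e=1/2$. Here $B=1$ until
a Wright--Fisher diffusion started at $1/2$ is absorbed, which takes a mean time
$2\log2$. This agrees with $H=\log2$ and $\SB=0$.

\begin{proof}[Proof of the upper bound in Theorem \ref{t:main}]
A component counted by $B$ has minimum degree at least two. It thus contains a
cycle of undecided vertices, and this cycle has weight at least $1$. So
\[
 B\le\sum_{v}g_v^{-1}\,\ind(v\text{ undecided}).
\]
The function $f_v=-\sum_{a\in\delta(v)}(1-x_a)\log(1-x_a)$ takes values in $[0,1]$.
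It satisfies $\cA f_v=-1/2$ when $v$ is undecided, and $\cA f_v=0$ otherwise. By
(\ref{dynkin}), $v$ remains undecided for a mean time at most $2$. Hence
$\E\int_0^\infty B(X_t)\,dt\le2\gamma$, and Theorem \ref{t:id} applies.
\end{proof}

For the lower bound we need to know how fast a tight cut narrows. If $R$ is tight,
let $b(R)+1$ be the number of elements of the support in $\delta(R)$, and put
$b(\emptyset)=0$. We write $b_t(R)$ for this quantity at $X_t$. The next lemma is a
weak form of a familiar property of the number of surviving types in the
Wright--Fisher model \cite{Kingman}.

\begin{lemma}\label{l:time}
Let $\sigma$ be a stopping time and $R$ an $\cF_\sigma$-measurable set, tight at
$X_\sigma$ on the event $\{\sigma<\infty\}$. For every integer $k\ge1$,
\[
 \E\int_\sigma^\infty\ind\big(b_t(R)\ge k\big)\,dt\le\frac{64}{3k}.
\]
\end{lemma}

\begin{proof}
Condition on $\cF_\sigma$, and let $f=\sum_{a\in\delta(R)}\sqrt{x_a}$. After time
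$\sigma$, the $b+1$ positive coordinates in this sum add up to $1$, and $b=b_t(R)$
is nonincreasing. By Jensen's inequality $f\le\sqrt{b+1}$, and by (\ref{WF})
\[
 -\cA f=\frac18\sum_{a\in\delta(R),\,x_a>0}\big(x_a^{-1/2}-x_a^{1/2}\big)
 \ge\frac{(b+1)^{3/2}-(b+1)^{1/2}}8\ge\frac{b^{3/2}}8 .
\]
Apply (\ref{dynkin}) between the first times after $\sigma$ at which $b<4k$ and
$b<k$. At the first of them $f\le2\sqrt k$, and between them
$-\cA f\ge k^{3/2}/8$. So the mean time spent with $k\le b<4k$ is at most $16/k$.
Summing this bound over $k,4k,16k,\dots$ gives the claim.
\end{proof}

\subsection{The rank of the tight sets}

This section is deterministic. Because we shall contract sets, it is convenient to
call \emph{system} a loopless multigraph, with any number of half-edges, together
with positive values $x_a$ on its elements satisfying (\ref{edm}). The support of a
point of $P$ is a system, and tight sets, ranks and $b(R)$ are defined for systems
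as above.

For a vertex set $U$, let $\rho(U)$ be the cycle rank of the multigraph induced on
$U$, that is, the number of edges minus the number of vertices plus the number of
components. Half-edges are ignored in $\rho$. The cycle rank does not increase when
edges or vertices are deleted, and it is superadditive over disjoint vertex sets.

Two sets \emph{cross} if they intersect and neither contains the other. A family is
\emph{laminar} if no two of its members cross. The first lemma is the standard
uncrossing argument \cite{Jain,ST}, which we include because of the half-edges.

\begin{lemma}\label{l:uncross}
Every maximal laminar family $\cL$ of tight sets has rank $T(x)$.
\end{lemma}

\begin{proof}
Suppose that $\chi_S$ lies outside the span of $\{\chi_R:R\in\cL\}$ for some tight
$S$. Choose such an $S$ crossing as few members of $\cL$ as possible. By
maximality, $S$ crosses some $R\in\cL$. Let $(S',S'')=(S\cap R,S\cup R)$ if
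$|S\cap R|$ is odd, and $(S',S'')=(S\setminus R,R\setminus S)$ otherwise. Both sets
are odd, and $\chi_S+\chi_R\ge\chi_{S'}+\chi_{S''}$ in each coordinate.

The scalar product with $x$ equals $2$ on the left and is at least $2$ on the
right. Hence the two sides are equal, and $S',S''$ are tight. One of
$\chi_{S'},\chi_{S''}$ is then outside the span. But by laminarity every member of
$\cL$ which crosses $S'$ or $S''$ also crosses $S$, and $R$ crosses neither of
them. This contradicts the choice of $S$.
\end{proof}

\begin{lemma}\label{l:inside}
In any system, a laminar family of tight subsets of $U$ has rank at most $\rho(U)$.
\end{lemma}

\begin{proof}
Let $S$ be tight. The cuts of the connected components induced on $S$ partition
$\delta(S)$. One component is odd, so its cut has mass at least $1$, and the other
components have empty cuts. Replacing $S$ by this component does not change
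$\chi_S$. Doing so for all the sets preserves laminarity, because a connected
subset of a set lies in one of its components. We may therefore assume that all the
sets are connected. Passing to a subfamily of the same rank, we may also assume
that their vectors are independent modulo the vertex vectors.

For a member $S$, call \emph{children} the maximal members strictly contained in
$S$. Let $\Gamma_S$ be the multigraph obtained from the one induced on $S$ by
contracting each child. Each node of $\Gamma_S$ is a child or a single vertex, and
so is a tight set. The number $p$ of nodes is odd, and the edges of $\Gamma_S$ have
total mass $(p-1)/2$.

Suppose that $\Gamma_S$ is bipartite, with classes $I,J$ and $|I|\le|J|$. Each of
its edges has exactly one end in $I$, so $(p-1)/2\le|I|\le(p-1)/2$. Equality means
that all the cut elements of the nodes in $I$ are edges of $\Gamma_S$. It follows
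that
\[
 \chi_S=\sum_{Q\in J}\chi_Q-\sum_{Q\in I}\chi_Q ,
\]
which contradicts independence. Thus $\Gamma_S$ contains a cycle. Since the
children are connected, $\rho(S)$ is the cycle rank of $\Gamma_S$ plus the sum of
their cycle ranks. By induction, $\rho(S)$ is at least the number of members
contained in $S$. Summing over the maximal members proves the lemma.
\end{proof}

The next lemma extends this bound from small sets to sets which are close to a
given tight set.

\begin{lemma}\label{l:near}
Let $\cL$ be a laminar family of tight sets, let $R\in\cL\cup\{\emptyset\}$, and
let $U$ be a set of vertices. The family $\{S\in\cL:S\triangle R\subseteq U\}$ has
rank at most $\rho(U)+3b(R)$.
\end{lemma}

\begin{proof}
If $R\subseteq U$, all these sets lie in $U$ and Lemma \ref{l:inside} applies.
Otherwise they all contain the nonempty set $R\setminus U$, so they form a chain
which includes $R$. Write $b=b(R)$.

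Consider first the sets $S\supseteq R$. Contract $R$ to a vertex $s$, deleting the
edges inside $R$. This gives a system, since each of its odd sets has the same cut
as an odd set of the original one. Its vertex vectors are $\chi_R$ and the $\chi_v$
with $v\notin R$. The sets $(S\setminus R)\cup\{s\}$ form a chain of tight subsets
of $(U\setminus R)\cup\{s\}$, with cut vectors $\chi_S$. As $s$ has at most $b+1$
edges, the cycle rank of $(U\setminus R)\cup\{s\}$ is at most
$\rho(U\setminus R)+b$. By Lemma \ref{l:inside}, the vectors $\chi_S$ span at most
this many dimensions modulo $\chi_R$ and the vertex vectors.

Consider next the sets $S\subseteq R$. Keep the edges inside $R$, and turn every
element of $\delta(R)$ into an edge from its end in $R$ to a new vertex $s$. The
result has an even number of vertices and no half-edges, so complementary sets have
the same parity and the same cut. It is therefore a system, whose vertex vectors
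are $\chi_R$ and the $\chi_v$ with $v\in R$. The sets $(R\setminus S)\cup\{s\}$
form a chain of tight subsets of $(U\cap R)\cup\{s\}$, with cut vectors $\chi_S$.
As before, they span at most $\rho(U\cap R)+b$ dimensions modulo $\chi_R$ and the
vertex vectors.

Finally, $\chi_R$ itself adds at most $b$ dimensions. This is clear if $b\ge1$. If
$b=0$, the only element of $\delta(R)$ has value $1$, and $\chi_R$ is a vertex
vector. Adding the three contributions gives the bound.
\end{proof}

We return to the support of a point $x\in P$ and bring in the girth.

\begin{lemma}\label{l:girth}
For every $U\subseteq V$ we have $\rho(U)\le72\,\mu(U)^2$, and $\rho(U)=0$ if
$\mu(U)<1$.
\end{lemma}

\begin{proof}
The second claim holds because cycles have weight at least $1$. For the first, we
may assume that $U$ is connected. Take a rooted spanning tree. As long as possible,
choose a deepest vertex whose remaining subtree has weight at least $1/12$, and
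remove that subtree as a cluster. What is left, if anything, is a last cluster of
weight less than $1/12$. There are $p\le12\mu(U)+1$ clusters.

A tree path within a cluster meets at most two of the subtrees below its top
vertex, so its weight is less than $1/3+2/12=1/2$. Consequently a cluster contains
no edge other than its tree edges, and two clusters are joined by at most one edge.
Contracting the clusters gives a connected simple graph on $p$ vertices with the
same cycle rank. Hence $\rho(U)\le\binom{p-1}2\le72\mu(U)^2$.
\end{proof}

Define the distance between two sets by $d(S,R)=\mu(S\triangle R)$. Given a laminar
family $\cL$ and an integer $j\ge0$, a \emph{$j$-net} is a maximal subfamily of
$\cL\cup\{\emptyset\}$ which contains $\emptyset$ and whose members are at mutual
distance at least $2^j$. Every member of $\cL$ is at distance less than $2^j$ from
some member of the net.

\begin{lemma}\label{l:scales}
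Let $\cL$ be a maximal laminar family of tight sets at $x\in P$, and let $\cK_j$ be
a $j$-net for each $j\ge0$. Then $\cK_j$ has at most $2^{1-j}\gamma$ nonempty
members, and
\begin{equation}\label{Tbound}
 T(x)\le1812\sum_{j\ge0}4^j\,\big|\{R\in\cK_j:\ b(R)\ge4^j\}\big| .
\end{equation}
\end{lemma}

\begin{proof}
The nonempty members of $\cK_j$ form a forest under inclusion. A member with at
most one child has weight at least $2^j$ outside this child, and these parts are
disjoint. So there are at most $2^{-j}\gamma$ such members. The members with
several children are no more numerous than the leaves. This proves the first claim.

Call $R\in\cK_j$ \emph{narrow} (in $\cK_j$) if $b(R)<4^j$. The \emph{level} of
$S\in\cL$ is the least $j$ such that $S$ is at distance less than $2^j$ from a
narrow member of $\cK_j$. It is finite, because $\emptyset$ is always narrow.

If $S$ has level $0$, there is an $R$ with $b(R)=0$ and $\mu(S\triangle R)<1$. By
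Lemmas \ref{l:near} and \ref{l:girth}, $\{S\}$ has rank zero.

If $S$ has level $j+1$, assign it to a pair $(j,R)$ with $R\in\cK_j$ and
$d(S,R)<2^j$. By the definition of the level, $b(R)\ge4^j$. In view of Lemma
\ref{l:uncross}, it suffices to show that the sets assigned to one pair $(j,R)$
have rank at most $1812\cdot4^j$.

Let $U$ be the union of the sets $S\triangle R$, for $S$ assigned to $(j,R)$. Since
$R\ne\emptyset$ belongs to the net, $\mu(R)\ge2^j$. So no such $S$ is disjoint from
$R$, and each is a superset or a subset of $R$. The supersets form a chain, hence
$\mu(U\setminus R)<2^j$. If the subsets form a chain, then $\mu(U\cap R)<2^j$. If
not, two of them are disjoint, and then $\mu(R)<2\cdot2^j$. In all cases
$\mu(U)<3\cdot2^j$.

Pick one assigned set $S_0$, and a narrow $R'\in\cK_{j+1}$ with
$d(S_0,R')<2^{j+1}$. The set $U'=U\cup(S_0\triangle R')$ has weight less than
$5\cdot2^j$, and $S\triangle R'\subseteq U'$ for every assigned $S$. By Lemmas
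\ref{l:near} and \ref{l:girth}, the rank of the assigned sets is at most
\[
 \rho(U')+3b(R')\le72\cdot25\cdot4^j+3\cdot4^{j+1}=1812\cdot4^j .\qedhere
\]
\end{proof}

\subsection{Proof of the lower bound}

We let the laminar family and the nets grow along the diffusion. At time $0$,
choose a maximal laminar family of tight sets and a $j$-net for every $j$. At the
end of each stage, all the sets chosen so far are still tight. We extend the
family to a maximal laminar family for the new face, and each net to a $j$-net of
the new family, using a fixed deterministic rule. The distance $d$ does not depend
on time, so these extensions exist and no set is ever removed.

By Lemma \ref{l:scales}, at most $2^{1-j}\gamma$ nonempty sets ever enter the
$j$-net. The $i$-th of them enters at a stopping time (infinite if there is no
$i$-th set), and it is tight from then on. By Lemma \ref{l:time}, it is counted on
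the right-hand side of (\ref{Tbound}) for a mean time at most
$\frac{64}3\,4^{-j}$. Therefore
\[
 \E\int_0^\infty T(X_t)\,dt\le1812\sum_{j\ge0}4^j\cdot2^{1-j}\gamma\cdot
 \frac{64}3\,4^{-j}=154624\,\gamma .
\]
Since $B\ge0$, Theorem \ref{t:id} gives $H(x)-\SB(x)\ge-77312\,\gamma$. This
completes the proof of Theorem \ref{t:main}. \qed

\subsection{Counting matchings on a single graph}

The diffusion is used only in the proof. To estimate $Z_k$ one solves (\ref{Phi}),
which is the maximization of an explicit concave function over a polytope. A
violated inequality of (\ref{edm}) can be found in polynomial time \cite{PR}. For
rational weights, the ellipsoid method \cite{GLS} therefore computes $\Phi_k$ to
any fixed additive accuracy in deterministic polynomial time. By Theorem
\ref{t:count}, this gives the entropy per vertex $N^{-1}\log Z_k$ with an error
$O(1/g+N^{-1}\log N)$, for every $k$.

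\section{Application to graph families}
\label{app}

\subsection{Regular graphs}

Take $w\equiv1$. Let $G$ be $r$-regular with $r\ge2$, and suppose that at least $r$
edges leave every odd set of vertices. This holds for instance for all bridgeless
cubic graphs. Put $u=2k/N\in[0,1]$. The point with $x_e=u/r$ and $x_v=1-u$ then
satisfies (\ref{edm}). The vertex terms in (\ref{local}) are concave and symmetric
in the edges, so by Jensen's inequality this point attains the maximum
(\ref{Phi}). Thus $\Phi_k=Ns_r(u)$, where
\[
 s_r(u)=\Big(u-\frac r2\Big)\log r+\frac{r-u}2\log(r-u)-(1-u)\log(1-u)
 -\frac u2\log u .
\]
This is the entropy found in \cite{ZM} for random regular graphs. Theorem
\ref{t:count} shows that it holds, with an error $O(N/g+\log N)$ uniform in $r$ and
$k$, on each such graph of girth $g$. For perfect matchings we obtain
\[
 Z_{N/2}=\Big(\frac{(r-1)^{r-1}}{r^{r-2}}\Big)^{N/2}e^{O(N/g)},
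\]
with the constant of Schrijver's bound for bipartite graphs \cite{Schrijver}.

\subsection{Erd\H os--R\'enyi graphs}

For any $\ell$, the quantity $\gamma$ is at most $N/\ell$ plus the number of cycles
of length at most $\ell$. Indeed, charge each vertex with $g_v\le\ell$ to a
shortest cycle through it; each cycle receives a weight at most $1$.

In an Erd\H os--R\'enyi graph of fixed mean degree $c$, the expected number of
cycles of length $i$ is at most $c^i$. Taking $\ell=\log N/(2\log(2+c))$, we get
$\gamma=O(N/\log N)$ with high probability. On this event,
\[
 \log Z_k=\Phi_k+O(N/\log N)
\]
holds simultaneously for all sizes $k\le\nu$ and all weights, even weights chosen
after the graph. It also holds for every subgraph, since deleting edges cannot
increase $\gamma$. We do not evaluate the limit of $\Phi_k/N$ here.

\subsection{Optimality of the error}

Take $w\equiv1$, and let $G$ be a disjoint union of cycles of length $g$, so that
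$\gamma=N/g$ is the number of cycles.

If $g$ is even, then $Z_\nu=2^\gamma$. Also $\Phi_\nu=0$, because
$\phi(p)+\phi(1-p)=0$. Hence $\log Z_\nu-\Phi_\nu=\gamma\log2$.

If $g$ is odd, then $Z_\nu=g^\gamma$. The uniform law on maximum matchings has
$x_v=1/g$ and $x_e=p=(g-1)/(2g)$, and its Bethe entropy is $\log g+g\phi(p)$ per
cycle. The function $\phi$ is concave on $[0,1/2]$ and vanishes at $1/2$. Since
$p\ge1/3$, we get $g\phi(p)\ge3\phi(1/3)=\log(4/3)$. Hence
$\log Z_\nu-\Phi_\nu\le-\gamma\log(4/3)$.

Both bounds of Theorems \ref{t:main} and \ref{t:count} are thus of the right order
in $\gamma$.

\section{Belief propagation near zero temperature}
\label{zero}

In this section $w\equiv1$. We compare $\log Z_k$ with the prediction $\Phi^*_k$ of
belief propagation. The following theorem shows that, for graphs of bounded mean
degree, the prediction is correct to leading order when $\nu-k\gg N/g$, and that it
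can fail throughout a window $\nu-k=O(N/g)$.

\begin{theorem}\label{t:BP}
\textup{(a)} If $G$ has girth at least $g$ and mean degree $c$, then for $k<\nu$
\[
 |\log Z_k-\Phi_k^*|\le\frac{\nu}{g(\nu-k)}\,N\log(1+c)+10^5\,\frac Ng+\log(\nu+1).
\]
\textup{(b)} For every odd $g\ge3$ there is a graph of girth $g$ and maximum degree
$3$, with a unique perfect matching, such that
\[
 \log Z_k\le\frac N{80}\quad\text{and}\quad\Phi_k^*\ge\frac N{20}
 \qquad\text{whenever}\quad 0\le\nu-k\le\frac N{5000\,g}.
\]
\end{theorem}

\begin{proof}
(a) Let $x\in P^*$ attain $\Phi_k^*$, and let $y$ be the combination of $x$ and of
the empty matching with coefficients $1-1/g$ and $1/g$. We claim that $y\in P$. An
odd set $S$ with $|S|<g$ induces a forest, which is bipartite, so
$y(E(S))\le(|S|-1)/2$. If $|S|\ge g$, then
$y(E(S))\le(1-1/g)|S|/2\le(|S|-1)/2$. This proves the claim.

Now combine $y$ and a maximum matching with coefficients $\alpha$ and $1-\alpha$,
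where $\alpha=(\nu-k)/(\nu-k+k/g)$. The resulting point of $P$ has size $k$. Since
$\SB$ is concave and vanishes at matchings,
\[
 \Phi_k^*\ge\Phi_k\ge\alpha\Big(1-\frac1g\Big)\Phi^*_k
 =\Big(1-\frac{\nu}{k+g(\nu-k)}\Big)\Phi_k^* .
\]
Moreover $0\le\Phi_k^*\le\sum_v\log(1+\deg v)\le N\log(1+c)$. Theorem
\ref{t:count} now gives (a).

(b) Take a path with $g$ vertices and double each edge. Like every finite
multigraph, it has a finite cover of girth at least $g$, obtained for instance by
iterated $2$-lifts (see \cite{Csikvari,Lelarge}). Such a cover has $g$ layers of a
common size $q$, and consecutive layers are joined by $2$-regular bipartite graphs.
Orient its edges from each layer to the next.

Replace each vertex $u$ by an edge $u^-u^+$, and each oriented edge $u\to v$ by an
edge $u^+v^-$, which we call a \emph{link}. To each $u^-$ of the first layer and
each $u^+$ of the last layer, attach a new path of length two ending on a new cycle
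of length $g$. The resulting graph has girth $g$, maximum degree $3$, and
$N=q(4g+2)$ vertices. It has a perfect matching which uses all the edges $u^-u^+$.

Give the value $1/2$ to the edges $u^-u^+$ and to the edges of the new paths, and
$1/4$ to the links. Around each new cycle, starting from the path, put the values
$1/4,3/4,\dots,3/4,1/4$. This defines a point of $P^*$ of size $\nu=N/2$. As
$\phi(1/2)=0$ and $\phi(3/4)=-\phi(1/4)$, its Bethe entropy is
\[
 2qg\,\phi(1/4)\ge\tfrac37\,\phi(1/4)\,N>0.056\,N .
\]
Let $j=\nu-k\le N/(5000g)\le q/1000$. Combining this point with the empty matching
gives $\Phi_k^*\ge0.056\,(k/\nu)N\ge N/20$.

A matching of size $k$ leaves $2j$ vertices unmatched. Let $f_i$ be the number of
links it uses between layers $i$ and $i+1$, and let $f_0$ be the number of vertices
$u^-$ of the first layer matched into their paths. Each of these $f_0$ vertices
forces an unmatched vertex in the corresponding odd cycle. Let $m_i^\pm$ be the
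number of unmatched vertices $u^\pm$ in layer $i$. Counting in two ways the unused
edges $u^-u^+$ of layer $i<g$ gives $f_i+m_i^+=f_{i-1}+m_i^-$. Therefore
$f_i\le2j$ for all $i$.

Without its links the graph has no even cycle. A matching is thus determined by its
links and its unmatched vertices. For $j=0$ this proves that the perfect matching
is unique. In general, there are $2q$ links between consecutive layers, so
\[
 \log Z_k\le Nh(2j/N)+2q(g-1)\,h(j/q)\le\tfrac32N\,h(10^{-3})\le N/80 .\qedhere
\]
\end{proof}

For the graphs in (b), the algorithm of \cite{ZM} returns at least $N/20$ as
$\beta\to\infty$, while the ground state entropy is zero. Its predicted validity
for all graphs of diverging girth therefore does not extend to zero temperature.

Since the lower bound $H\ge\SB$ is exact for bipartite graphs, one might expect the
lower bound of Theorem \ref{t:main} to require only that the \emph{odd} cycles be
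long. This is not so. Take an odd number $L\ge3$ of layers, each made of two edges
$u^-u^+$, with all four links between consecutive layers. Join the two vertices
$u^-$ of the first layer by a new path of length $L$, and do the same for the two
vertices $u^+$ of the last layer. Then $N<6L$, and all odd cycles are longer than
$L$.

In a perfect matching, each new path covers both of its ends or neither. So there
is one perfect matching with no link, and there are $2^{L-1}$ with two links
between each pair of consecutive layers. Give probability $1/2$ to the first, and
spread the remaining probability uniformly on the others. The mean $x$ equals $1/4$
on the links and $1/2$ on all other edges. Any law with this mean gives probability
$1/2$ to the matching with no link. Hence
\[
 H(x)=\tfrac12(L+1)\log2,\qquad \SB(x)=4(L-1)\phi(1/4),
\]
and $\SB(x)-H(x)\ge N/35-1$.

\section{Conclusion and discussion}

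We have shown that the Bethe functional, restricted to Edmonds' polytope, gives the
entropy of matchings of every size on every weighted graph, with an error
controlled by $\sum_v1/g_v$. For maximum matchings this error is of optimal order.
Belief propagation gives the same leading order except within $O(N/g)$ of the
maximum size, where the parity constraints can change the entropy by an amount
proportional to $N$.

Two questions remain open. The first is the best constant in the lower bound of
Theorem \ref{t:main}, which lies between $\log(4/3)$ and $10^5$. The second
concerns random graphs. Our estimate $O(N/\log N)$ uses only their short cycles,
and the true error may be much smaller. Theorem \ref{t:id} reduces this question to
the typical number of bipartite components and of tight cuts met by the diffusion.

\begin{thebibliography}{99}\small
\bibitem{ZM} L. Zdeborov\'a and M. M\'ezard, The number of matchings in random
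graphs, J. Stat. Mech. (2006) P05003.
\bibitem{BN} M. Bayati and C. Nair, A rigorous proof of the cavity method for
counting matchings, arXiv:cond-mat/0607290.
\bibitem{BLS} C. Bordenave, M. Lelarge and J. Salez, Matchings on infinite graphs,
Probab. Theory Related Fields 157 (2013) 183.
\bibitem{AC} D. Alberici and P. Contucci, Solution of the monomer-dimer model on
locally tree-like graphs. Rigorous results, Commun. Math. Phys. 331 (2014) 975.
\bibitem{ACFK} M. Ab\'ert, P. Csikv\'ari, P. Frenkel and G. Kun, Matchings in
Benjamini--Schramm convergent graph sequences, Trans. Amer. Math. Soc. 368 (2016)
4197.
\bibitem{Schrijver} A. Schrijver, Counting 1-factors in regular bipartite graphs,
J. Combin. Theory B 72 (1998) 122.
\bibitem{Gurvits} L. Gurvits, Unleashing the power of Schrijver's permanental
inequality with the help of the Bethe approximation, arXiv:1106.2844.
\bibitem{Csikvari} P. Csikv\'ari, Lower matching conjecture, and a new proof of
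Schrijver's and Gurvits's theorems, J. Eur. Math. Soc. 19 (2017) 1811.
\bibitem{Lelarge} M. Lelarge, Counting matchings in irregular bipartite graphs and
random lifts, arXiv:1507.04739.
\bibitem{DJ} D. Dong and V. Jain, Optimal girth-dependent bounds for the Bethe
approximation of the permanent, arXiv:2609.02017.
\bibitem{OAI} OpenAI, Entropy and face dimension of the perfect-matching polytope,
preprint (September 2026), github.com/openai/math.
\bibitem{Edmonds} J. Edmonds, Maximum matching and a polyhedron with 0,1-vertices,
J. Res. Nat. Bur. Standards 69B (1965) 125.
\bibitem{Vontobel} P. O. Vontobel, The Bethe permanent of a nonnegative matrix,
IEEE Trans. Inform. Theory 59 (2013) 1866.
\bibitem{LelargeBP} M. Lelarge, Loopy annealing belief propagation for vertex cover
and matching: convergence, LP relaxation, correctness and Bethe approximation,
arXiv:1401.7923.
\bibitem{YFW} J. S. Yedidia, W. T. Freeman and Y. Weiss, Constructing free-energy
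approximations and generalized belief propagation algorithms, IEEE Trans. Inform.
Theory 51 (2005) 2282.
\bibitem{CGS} M. Chertkov, A. Gelfand and J. Shin, Loop calculus and
bootstrap-belief propagation for perfect matchings on arbitrary graphs,
arXiv:1306.1267.
\bibitem{OAIfpras} OpenAI, A fully polynomial randomized approximation scheme for
perfect matchings in general graphs, preprint (September 2026),
github.com/openai/math.
\bibitem{HL} O. J. Heilmann and E. H. Lieb, Theory of monomer-dimer systems,
Commun. Math. Phys. 25 (1972) 190.
\bibitem{WJ} M. J. Wainwright and M. I. Jordan, Graphical models, exponential
families, and variational inference, Found. Trends Mach. Learn. 1 (2008) 1.
\bibitem{Rock} R. T. Rockafellar, Convex Analysis, Princeton University Press,
1970.
\bibitem{Eldan} R. Eldan, Thin shell implies spectral gap up to polylog via a
stochastic localization scheme, Geom. Funct. Anal. 23 (2013) 532.
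\bibitem{Kingman} J. F. C. Kingman, The coalescent, Stochastic Process. Appl. 13
(1982) 235.
\bibitem{Jain} K. Jain, A factor 2 approximation algorithm for the generalized
Steiner network problem, Combinatorica 21 (2001) 39.
\bibitem{ST} O. Svensson and J. Tarnawski, The matching problem in general graphs
is in quasi-NC, Proc. 58th FOCS (2017) 696.
\bibitem{PR} M. W. Padberg and M. R. Rao, Odd minimum cut-sets and $b$-matchings,
Math. Oper. Res. 7 (1982) 67.
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver, Geometric Algorithms
and Combinatorial Optimization, Springer, 1988.
\end{thebibliography}

\end{document}
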